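\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\hS{\widehat{\Sigma}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\fin}{{\it Q.e.d.}\medskip}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lm}[thr]{Lemma}
\newtheorem{pr}[thr]{Proposition}

\begin{document}
\title[Knotted Lagrangian Tori without Gauge Theory]
{Lagrangian Tori in a Fixed Homology Class: \\
Detecting Knotting without Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract.} Vidussi proved that the homotopy $K3$ surface obtained by knot surgery on the trefoil has a primitive homology class each of whose positive multiples contains infinitely many nonisotopic lagrangian tori. We give a short proof in which Van Kampen's theorem takes the place of Seiberg-Witten theory. Our tori are distinguished by the fundamental groups of their complements, so they are inequivalent even under homeomorphisms.

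\section{Introduction and statement of the results}

Let $(X,\omega)$ be a closed, simply connected symplectic $4$-manifold, and let $T$ and $T'$ be homologous embedded lagrangian surfaces. One can ask whether they are isotopic through lagrangian surfaces, whether they are smoothly isotopic, or merely whether a homeomorphism of $X$ takes one to the other. Questions of this kind make up the lagrangian knot problem of Eliashberg and Polterovich \cite{ElP}. Seidel \cite{Se} found lagrangian spheres that are equivalent in the second sense but not in the first. The first smoothly nonisotopic examples are due to Vidussi.

\begin{thr}[{\cite[Theorem 1.1]{V}}] \label{main}
Let $K$ be the left-handed trefoil. The symplectic knot surgery manifold $E(2)_K$ has a nonzero primitive class $[R]\in H_2(E(2)_K,\Z)$ such that, for every $q\geq 1$, the class $q[R]$ contains infinitely many pairwise nonisotopic lagrangian tori.
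\end{thr}

Vidussi's tori are products $S^1\times\gamma$, with $\gamma$ a curve on a fiber of a fibered $3$-manifold. To distinguish them he forms the fiber sum with $E(1)$ along each torus. He then identifies the Seiberg-Witten invariant of the sum with the Alexander polynomial of a three-component link, using \cite{FS1}, and estimates the number of terms of that polynomial. Fintushel and Stern \cite{FS2} gave a second method, which applies to all nontrivial fibered knots. They attach an integer, the framing defect, to a nullhomologous lagrangian torus, and reach essential classes by circle sums. The smooth invariance of that integer again comes from Seiberg-Witten theory, through the formulas of Morgan-Mrowka-Szab\'o and Meng-Taubes.

The fundamental group of the complement has been used for related problems. Auckly \cite{A} and Etg\"u, McKinnon and Park \cite{EMP} applied it to {\it nullhomologous} lagrangian tori, for knots other than the trefoil. Etg\"u and Park \cite{EP} applied it to essential {\it symplectic} tori; see also \cite{PPV}. We know of no earlier proof of Theorem \ref{main} that avoids gauge theory. The purpose of this paper is to give one, and it yields a stronger conclusion.

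\begin{thr} \label{strong}
For each $q\geq 1$, the tori in Theorem \ref{main} can be chosen so that their complements have pairwise nonisomorphic fundamental groups. In particular, no homeomorphism of $E(2)_K$ takes one of them to another.
\end{thr}

As in \cite{V}, the symplectic structure on $E(2)_K$ is that of a Gompf sum of $S^1\times N_K$ with two copies of $E(1)$, where $N_K$ is the $0$-surgery on $K$. Such a sum depends on the forms on the summands and on the gluing symplectomorphisms, which are left unspecified in \cite{V}. We fix them once, independently of $q$, in Section \ref{manifold}. Our argument makes use of this choice, whereas the gauge-theoretic ones are insensitive to it. We return to this point at the end of the paper.

Here is an outline of the proof. We keep two ingredients of \cite{V}: the product tori, and the $(p,p+1)$ torus knots lying on the fiber of the trefoil. Auckly observed that in the group $\langle x,y\mid x^py^{p+1}\rangle$ of such a knot the trefoil represents a commutator. Knot surgery kills this commutator and leaves a cyclic group. We avoid the collapse by using a different fibration, whose fiber passes three times through the trefoil exterior, so that only $[x,y]^3$ is killed. (Different fibrations of one link exterior were used by McMullen and Taubes \cite{McT} to produce different symplectic forms.) There is one further relation, and Birman's point pushing \cite{B} lets us prescribe it at will. Thus every group
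\[
\langle\, x,y \mid x^py^{p+1},\ [x,y]^3,\ r \,\rangle ,
\]
with $p\geq1$ and $r$ an arbitrary word, is the group of a lagrangian torus. Its abelianization determines the homology class of the torus, and homomorphisms to alternating groups distinguish infinitely many values of $p$.

\section{Preliminaries} \label{prel}

We write $S^1=\R/\Z$ and $[x,y]=xyx^{-1}y^{-1}$, and $\nc{\cdot}$ denotes normal closure. The mapping torus of $h:S\to S$ is $S\times[0,1]/(z,1)\sim(h(z),0)$.

We use the following standard models, for which see \cite{GS}. The manifold $E(2)$ is the minimal resolution of $(T^2\times T^2)/\pm1$. The manifold $E(1)$ is that of $(T^2\times S^2)/\pm1$, where $-1$ acts on $S^2$ by a half turn. In both cases the regular elliptic fibers $F$ are the images of generic tori $T^2\times\{pt\}$. An invariant symplectic form induces a symplectic form on the resolution, unchanged outside arbitrarily small neighborhoods of the singular points (see e.g.\ \cite{NP}). The manifold $E(1)\setminus\nu F$ is simply connected.

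The exterior $S^3\setminus\nu K$ of the trefoil is the mapping torus of a diffeomorphism $\phi$ of the one-holed torus $\Sigma_K$. This diffeomorphism is the product of two Dehn twists of the same sign along curves meeting once. We take it to be area preserving and equal to the identity near the boundary. Choose standard generators $x,y$ of $\pi_1(\Sigma_K)$, based on the boundary and with boundary loop $[x,y]$, on which the twists act by
\[
\tau_x:(x,y)\mapsto(x,yx),\qquad \tau_y:(x,y)\mapsto(xy^{-1},y).
\]
Then $\phi=\tau_x\tau_y$ satisfies
\begin{equation}\label{mono}
\phi(x)=y^{-1},\qquad \phi(y)=yx .
\end{equation}
The handedness of $K$ affects only the orientation of $\Sigma_K$, and not these formulas.

The complement in $\Sigma_K$ of a simple closed curve parallel to $y$ is a pair of pants, with group generated by $y$ and $[x,y]$. For $p\geq1$ let $\delta_p$ be the image of this curve under $\tau_x^{p+1}$. It is nonseparating, and
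\begin{equation}\label{pants}
\pi_1(\Sigma_K\setminus\delta_p)\ \text{ is generated by }\ yx^{p+1}\ \text{ and }\ [x,y].
\end{equation}

Finally we recall symplectic knot surgery \cite{FS1,G}. Suppose that a fiber has a neighborhood $S^1_t\times S^1_\theta\times D$, with $D$ a disk, on which the form is $dt\wedge d\theta+\beta$ for an area form $\beta$ on $D$. One replaces $S^1_\theta\times D$ by the mapping torus of $\phi$. The coordinate $\theta$ extends as the bundle projection, and $\beta$ extends as the closed $2$-form induced by a $\phi$-invariant area form on $\Sigma_K$. The same expression $dt\wedge d\theta+\beta$ then defines the new symplectic form.

\section{Construction of the curves} \label{curves}

Put $I=[\frac18,\frac38]$. Fix a smooth odd function $f:\R\to\R$ with $f(u+1)=f(u)+1$ and $f=\frac14$ on $I$. It induces a map $S^1\to S^1$ of degree one. Let $Q$ be the annulus $S^1\times I$, with coordinates $(u,v)$, and let $D$ be a round disk in the interior of $I\times I\subset Q$. Replacing $S^1_\theta\times D$ by the mapping torus of $\phi$ gives the $3$-manifold
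\[
Y=\big(S^1_\theta\times(Q\setminus D)\big)\cup(S^3\setminus\nu K).
\]
The function $f=f(u)$ extends over the knot exterior as a constant, and we set
\[
\psi=3\theta+f:Y\longrightarrow S^1 .
\]
The suspension flow $\partial_\theta$ is tangent to $\partial Y$, and $d\psi(\partial_\theta)=3$. Hence $\psi$ is a fibration, and its monodromy $h$ is the time $\frac13$ map of the flow.

The fiber $\Sigma=\psi^{-1}(0)$ is easy to describe. In $S^1_\theta\times Q$ the equation $3\theta+f(u)=0$ defines an annulus that covers $Q$ three times. The surface $\Sigma$ is this annulus, with the three disks above $D$ replaced by copies $\Sigma_0$, $\Sigma_1=h(\Sigma_0)$, $\Sigma_2=h^2(\Sigma_0)$ of $\Sigma_K$. We call these copies the {\it handles}. Away from the handles $h$ is a deck transformation of order three, and on each handle $h^3=\phi$.

Cap off $\Sigma$ with two disks, with centers $P_0$ and $P_1$, and extend $h$ over them by rotations. We get a closed surface $\hS$ of genus three. Its mapping torus $N$ is the union of $Y$ and two solid tori, whose cores $C_0,C_1$ are the flow lines through $P_0,P_1$.

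Join $P_0$ to the base point of $\Sigma_0$ by an arc, consisting of a radius of the cap and a lift of a segment $u=\mathrm{const}$. Its images under $h$ and $h^2$ join $P_0$ to the other two handles. The complement in $\hS$ of the handles and these arcs is an open disk. So $\pi_1(\hS,P_0)$ is generated by the copies $x_i,y_i$ of $x,y$ in $\Sigma_i$, for $i=0,1,2$, and its one relation is a product of the three commutators $[x_i,y_i]$. By (\ref{mono}), $h$ acts by
\begin{equation}\label{shift}
x_0\mapsto x_1\mapsto x_2\mapsto y_0^{-1},\qquad
y_0\mapsto y_1\mapsto y_2\mapsto y_0x_0 .
\end{equation}

Let $\delta$ be the copy of $\delta_p$ in the last handle $\Sigma_2$, and put
\[
\Gamma_p=\pi_1(N\setminus\delta)/\nc{C_0}.
\]
A loop $w$ in $\hS$ may cross $\delta$. Keeping its base point fixed, we can push it off $\hS$ backward or forward along the flow. This defines two homomorphisms $w\mapsto w^-$ and $w\mapsto w^+$ from $\pi_1(\hS)$ to $\Gamma_p$.

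\begin{lm}\label{group}
We have $\Gamma_p=\langle\, x,y\mid x^py^{p+1},\ [x,y]^3\,\rangle$. Moreover, the homomorphism $\pi_1(\hS)\to\Gamma_p\times\Gamma_p$ given by $w\mapsto(w^-,w^+)$ is surjective.
\end{lm}

\pf Regard the fiber containing $\delta$ as $\hS\times\{1\}$. Removing the connected surface $\hS\setminus\delta$ from $N\setminus\delta$ leaves $\hS\times(0,1)$, and $C_0$ crosses that surface once. By Van Kampen's theorem, $\pi_1(N\setminus\delta)$ is obtained from $\pi_1(\hS,P_0)$ by adding a generator $C_0$ that conjugates $g$ to $h(g)$ for each $g\in\pi_1(\hS\setminus\delta,P_0)$. Once $C_0$ is killed these relations read $g=h(g)$, and the push-offs of an arbitrary loop $w$ are $w^-=w$ and $w^+=h(w)$.

By (\ref{pants}), the group $\pi_1(\hS\setminus\delta,P_0)$ is generated by
\[
x_0,\quad y_0,\quad x_1,\quad y_1,\quad [x_2,y_2],\quad y_2x_2^{p+1}.
\]
We apply (\ref{shift}) to each. The first four generators give $x_0=x_1=x_2=:x$ and $y_0=y_1=y_2=:y$, so the surface relation becomes $[x,y]^3=1$. The fifth gives nothing new, because $[y^{-1},yx]=[x,y]$. The last gives $yx^{p+1}=yx\,y^{-p-1}$, that is, $x^py^{p+1}=1$.

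The pairs $(w^-,w^+)$ for $w=x_0,y_0,x_2,y_2$ are
\[
(x,x),\quad (y,y),\quad (x,y^{-1}),\quad (y,yx).
\]
The second and fourth yield $(1,x)$, and the first and third then yield $(1,y)$. Hence these four pairs generate $\Gamma_p\times\Gamma_p$. \fin

\begin{pr}\label{push}
For every $p\geq1$ and every $r\in\Gamma_p$ there is a simple closed curve $\gamma$ in the interior of $\Sigma$ such that
\[
\pi_1(N\setminus\gamma)/\nc{C_0,C_1}\cong\Gamma_p/\nc{r}.
\]
\end{pr}

\pf Move the base point to $P_1$ along an arc in $\hS\setminus\delta$. This is compatible with both push-offs, and it makes $C_1$ an element of $\Gamma_p$. By Lemma \ref{group} there is a loop $w$ in $\hS$, based at $P_1$, with
\[
w^-=r,\qquad w^+=C_1 .
\]
We may assume that $w$ misses the cap around $P_0$. Let $g_s$, $0\leq s\leq 1$, be an isotopy of $\hS$ that starts at the identity, fixes that cap, and drags the other cap along $w$ back to its initial position. The curve $\gamma=g_1^{-1}(\delta)$ misses both caps, so it lies in the interior of $\Sigma$.

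Take a thin bicollar $\hS\times[-1,1]\subset N$ of the fiber, following the flow lines. Choose a smooth function $b:[-1,1]\to[0,1]$ that vanishes near $\pm1$ and has $b(0)=1$. The formula
\[
\Phi(z,s)=(g_{b(s)}(z),s),
\]
extended by the identity, defines a diffeomorphism of $N$ with $\Phi(\gamma)=\delta$ and $\Phi(C_0)=C_0$. The loop $\Phi(C_1)$ leaves $P_1$, runs backward along $w$ just above the fiber, follows $C_1$, and returns to $P_1$ by running along $w$ just below the fiber. Its class in $\Gamma_p$ is therefore $(w^+)^{-1}C_1w^-=r$, and $\Phi$ induces the required isomorphism. \fin

\section{Construction of the symplectic knot surgery manifold} \label{manifold}

On $T^4$, with coordinates $(t,\theta,u,v)$, consider the form
\[
\omega_0=dt\wedge\big(d\theta+\tfrac13\,df\big)+du\wedge dv,\qquad f=f(u).
\]
It is symplectic, and it is invariant under $-1$ because $f$ is odd. It thus defines a symplectic form on $E(2)$, for which the regular fibers $(u,v)=\mathrm{const}$ are symplectic. Over the disk $D$ it is the product form. We perform knot surgery there and obtain $(E(2)_K,\omega)$.

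We will cut this manifold in two ways. The first shows that it is a symplectic sum of the kind used in \cite{V}. The second is the one we compute with.

\begin{pr}\label{split}
\begin{enumerate}
\item $(E(2)_K,\omega)$ is a symplectic sum of $S^1\times N_K$, with its standard form $dt\wedge d\theta+\beta$, and two copies of $E(1)$. The sum identifies a fiber of each $E(1)$ with one of two parallel tori $S^1\times(\text{meridian of }K)$.
\item There is a decomposition $E(2)_K=W_0\cup(S^1\times Y)\cup W_1$ along the two boundary components of $S^1\times Y$, in which $W_0$ and $W_1$ are simply connected and
\[
\omega|_{S^1\times Y}=\tfrac13\,dt\wedge d\psi+\beta .
\]
\end{enumerate}
\end{pr}

\pf (1) The region $\{u\in I\}$ of $T^4$ is disjoint from its image under $-1$, so it embeds in $E(2)$. On it $df=0$. Knot surgery turns it into the product of $S^1$ with the mapping torus of $\phi$, extended by the identity to a two-holed torus. This is $S^1\times N_K$ with product neighborhoods of the two tori removed, and the form on it is $dt\wedge d\theta+\beta$.

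The rest of the manifold consists of the resolutions of $\{|u-a|\leq\frac18\}/\pm1$ for $a=0,\frac12$. On each of these regions the substitution $\theta'=\theta+\frac13(f(u)-a)$ commutes with the involution and turns $\omega_0$ into the product form. View the $(u,v)$-annulus as an equatorial belt of $S^2$. The involution extends to a half turn that exchanges the polar caps. So each piece is $E(1)$ with a product neighborhood of a regular fiber removed, and the three pieces are glued as in Gompf's symplectic sum \cite{G}. The only effect of the term $\frac13\,dt\wedge df$ is that the two gluing maps translate the fiber by $\pm\frac1{12}$ in the $\theta$ direction.

(2) Use the region $\{v\in I\}=S^1_t\times S^1_\theta\times Q$ instead. Knot surgery turns it into $S^1\times Y$, with the stated form. Exchanging $u$ and $v$ in the previous paragraph shows that the two remaining pieces are diffeomorphic to $E(1)\setminus\nu F$, so they are simply connected. \fin

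\section{The lagrangian tori}

Let $c$ be the boundary circle of $\Sigma$ on the side of $W_0$, and put $R=S^1\times c$. For a simple closed curve $\gamma$ in the interior of $\Sigma$, put
\[
T_\gamma=S^1\times\gamma\subset S^1\times Y\subset E(2)_K .
\]

\begin{lm}\label{tori}
The class $[R]$ is nonzero and primitive. Each $T_\gamma$ is a lagrangian torus, and
\begin{equation}\label{vk}
\pi_1(E(2)_K\setminus T_\gamma)\cong\pi_1(N\setminus\gamma)/\nc{C_0,C_1}.
\end{equation}
If this group has abelianization $\Z/q$, then $T_\gamma$, suitably oriented, represents $q[R]$.
\end{lm}

\pf Since $\psi$ is constant on $\gamma$, we have $\omega(\partial_t,\dot\gamma)=\frac13\,d\psi(\dot\gamma)=0$. So $T_\gamma$ is lagrangian.

Attaching the simply connected pieces $W_i$ to $S^1\times(Y\setminus\gamma)$ kills exactly the normal closure of the groups of the two boundary $3$-tori. That is, it kills the $S^1$ factor and the groups of the two tori of $\partial Y$. Attaching a solid torus to a component of $\partial Y$ and then killing its core has the same effect as killing the group of that component. This proves (\ref{vk}).

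The knot exterior is a homology solid torus in which $\partial D$ bounds. Hence $H_1(Y)=\Z^2$, and the inclusion of either component of $\partial Y$ induces an isomorphism on $H_1$. It follows that $H_1((S^1\times Y)\cup W_1)=0$ and $H_1(E(2)_K)=0$. Choose a loop in the $3$-torus $\partial W_0$ that meets $R$ transversely once. It bounds a $2$-chain on each side of $\partial W_0$. The two chains form a cycle whose intersection number with $R$ is $\pm1$, so $[R]$ is nonzero and primitive.

The kernel of $\psi_*:H_1(Y)\to\Z$ is generated by $[c]$ and contains $[\gamma]$. Thus $[T_\gamma]=k[R]$ for some integer $k$. In the exact sequence
\[
H_2(E(2)_K)\xrightarrow{\ \cdot[T_\gamma]\ }\Z\longrightarrow H_1(E(2)_K\setminus T_\gamma)\longrightarrow 0
\]
the first map has image $k\Z$. So the abelianization of (\ref{vk}) is $\Z/k$, and $k=\pm q$. \fin

\section{Proof of the main theorem}

We prove Theorems \ref{main} and \ref{strong} together. Fix $q\geq1$, and let $p$ range over the infinitely many primes congruent to $5$ modulo $6$. In the alternating group $A_p$ put
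\[
\rho(x)=(1\ 2\ \cdots\ p),\qquad \rho(y)=(1\ 2\ 3).
\]
Then $\rho(x)^p=1$, and $\rho(y)^{p+1}=1$ because $3$ divides $p+1$. The commutator is $(2\ 3\ 4)(1\ 3\ 2)=(1\ 4\ 2)$, which has order three. So $\rho$ defines a homomorphism $\Gamma_p\to A_p$. It is onto, since its image contains all the $3$-cycles $(i,\,i+1,\,i+2)$.

The abelianization of $\Gamma_p$ is $\Z$, because $p$ and $p+1$ are coprime. As $A_p$ has no nontrivial abelian quotient, $\ker\rho$ maps onto this $\Z$. Choose $r\in\ker\rho$ with image $q$, and set
\[
G_p=\Gamma_p/\nc{r}.
\]
This group surjects onto $A_p$, and its abelianization is $\Z/q$. By Proposition \ref{push} and Lemma \ref{tori}, there is a lagrangian torus $T_p$ in the class $q[R]$ whose complement has fundamental group $G_p$.

Now let $p'>p$ be another such prime, and consider any homomorphism $G_{p'}\to A_p$. Since $p'$ does not divide the order of $A_p$, the image of $x$ is a power of the image of $x^{p'}=y^{-p'-1}$. The homomorphism therefore has cyclic image. Thus $A_p$ is a quotient of $G_p$ but not of $G_{p'}$, and the groups $G_p$ are pairwise nonisomorphic.

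The complements of the tori $T_p$ are consequently pairwise nonhomeomorphic. By the isotopy extension theorem, no two of these tori are isotopic. \fin

\noindent {\bf Remark.} We do not claim Theorem \ref{strong} for every choice of data in the symplectic sum. However, every choice is a limit of knot surgery forms for which it holds. Indeed, the proof uses only part (2) of Proposition \ref{split}, and it works with $\psi=n\theta+f$ for any positive multiple $n$ of $3$: there are then $n$ handles, and the surface relation becomes $[x,y]^n=1$. Any symplectic sum $E(1)\#_F E(1)$ has a neck $T^2\times Q$ with a product form. The closed form $dt\wedge df$ extends as a closed form over each side $W$, because $H^3(W,\partial W)\cong H_1(W)=0$. For large $n$, adding $\frac1n$ times this extension keeps the form symplectic and produces the required neck.

\end{document}
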